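# Global dynamics of Kuramoto oscillators coupled through an external medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase oscillators that interact through a shared medium can be incoherent, locked, or bistable. Existing phase diagrams for this model come from steady states on the Ott–Antonsen manifold and do not exclude other attractors. Here we determine the global dynamics of the continuum model with Lorentzian frequencies. For all parameters, any phase lag, and every initial probability density, we prove that the solution converges to incoherence or to a locked state. The sign of one derivative decides which locked states are stable. Away from bifurcations, the stable states attract an open dense set of initial data. Finally, we apply the result to distributed delays and show that other unimodal distributions allow arbitrarily high multistability.

## I. Introduction

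Many populations of oscillators synchronize without direct contact. Engineered bacteria exchange a signaling molecule [1], catalytic beads share a solution [2], and pedestrians respond to the bridge beneath them [3]. Schwab, Plunk and Mehta [4] described such systems by a Kuramoto model in which the medium has its own dynamics. Using the Ott–Antonsen ansatz [5], they found the locked states for Lorentzian frequencies and reported two kinds of bistability. They tested the stability of these states numerically. The same reduced equations govern exponentially distributed delays [6], for which Skardal [7] computed the bifurcation curves. These analyses leave open whether the order parameter can also oscillate in amplitude or behave chaotically.

Rigorous work on the continuum Kuramoto equation has concentrated on direct coupling. It gives local stability of locked states, reviewed in [8], and global convergence at large coupling [9]. Weak attraction to the Ott–Antonsen manifold is known under regularity or structural assumptions on the initial data [8,10,11].

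In this paper we prove that, for Lorentzian frequencies, every solution of the model of [4] converges to incoherence or to a locked state. The coupling strength and density are unrestricted, a phase lag is allowed, and the initial density need only be integrable. The main step is a Lyapunov function for the reduced equations which, to our knowledge, is new. We also determine the stability of the locked states analytically. The resulting phase diagram shows that bistability persists at short delays, where [7] concluded that it is impossible.

Section II defines the model and states the result. Section III proves attraction to the Ott–Antonsen manifold for integrable data. Section IV constructs the Lyapunov function and proves convergence. Section V gives the phase diagram, and Sec. VI treats delays and other frequency distributions.

## II. Definition of the model

We work in the frame in which the undriven medium $Z$ does not rotate. The model is

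$$
\dot\theta_j=\omega_j+D\,\mathrm{Im}\big(Ze^{-i(\theta_j+\alpha)}\big),\qquad
\dot Z=\rho D(z-Z)-JZ, \tag{1}
$$

where $z=N^{-1}\sum_je^{i\theta_j}$ is the order parameter. Here $D>0$ is the coupling, $\rho>0$ the density, and $J\ge0$ the degradation rate. Reference [4] has phase lag $\alpha=0$. Put

$$
W=De^{-i\alpha}Z,\qquad a=\rho D+J,\qquad c=c_1+ic_2=\rho D^2e^{-i\alpha}.
$$

In the thermodynamic limit, the density $f(\theta,\omega,t)$ obeys

$$
\partial_tf+\partial_\theta\big[(\omega+\mathrm{Im}(We^{-i\theta}))f\big]=0,\qquad
\dot W=-aW+cz,\qquad z=\iint e^{i\theta}f\,d\theta\,d\omega. \tag{2}
$$

The frequency density $h(\omega)=\int f\,d\theta$ is conserved. Initial data are pairs $(f_0,W(0))$, where $f_0\ge0$ is integrable with marginal $h$. We give them the topology of $L^1\times\mathbb C$.

Solutions are defined by transporting $f_0$ along characteristics. Since $|z|\le1$, we have $|W|\le\max(|W(0)|,|c|/a)$. Picard iteration and Gronwall's inequality give a unique global solution, and $(z,W)$ depends continuously on the data over finite times.

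A *steady state* means incoherence or a uniformly rotating locked state, taken up to rotation. Our main result concerns

$$
h(\omega)=\frac{\Delta}{\pi[(\omega-\omega_0)^2+\Delta^2]},\qquad \Delta>0.
$$

**Main result.** *Let $a>0$, $c\ne0$ and $\omega_0$ be arbitrary.*

1. *The locked states correspond to the roots $x>2\Delta$ of the function $H$ in Eq. (13). There are at most four, and at most three if $\alpha=0$.*
2. *Every solution of (2) converges to one steady state. The pair $(z,W)$ converges up to rotation, and $f$ converges weakly in the sense of Eq. (10).*
3. *Suppose that $H(2\Delta)\neq0$ and that the roots are simple. Call a locked state stable if $H'(x)<0$, and call incoherence stable if $H(2\Delta)<0$. The other states are linearly unstable. Each stable state has a nonempty open basin, and the union of these basins is dense.*

## III. Dynamics for arbitrary frequency distributions

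In this section $h$ is any probability density and $W(t)$ is any bounded continuous function.

### A. Oscillators with complex frequency

The variable $\zeta=e^{i\theta}$ of an oscillator with frequency $w$ satisfies

$$
\dot\zeta=iw\zeta+\tfrac12(W-W^*\zeta^2). \tag{3}
$$

Following [5,10], we allow $\mathrm{Im}\,w\ge0$ and $|\zeta_0|\le1$, and write the solution as $\zeta(t;w,\zeta_0)$. The closed unit disc is forward invariant, because

$$
\frac{d}{dt}|\zeta|^2=-2\,\mathrm{Im}\,w\,|\zeta|^2+(1-|\zeta|^2)\,\mathrm{Re}(W\zeta^*). \tag{4}
$$

The solution is continuous in $(w,\zeta_0)$ and holomorphic in each variable in the interior. If $\mathrm{Im}\,w>0$ and $|\zeta_0|<1$, it stays in a compact subset of the open disc, determined by $w$, $\zeta_0$ and $\sup|W|$.

Write $\zeta=\xi_1/\xi_2$, where

$$
\dot\xi_1=iw\xi_1+\tfrac12W\xi_2,\qquad \dot\xi_2=\tfrac12W^*\xi_1,\qquad \xi(0)=(\zeta_0,1).
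$$

The derivative of $|\xi_2|^2-|\xi_1|^2$ is $2\,\mathrm{Im}\,w\,|\xi_1|^2\geq0$, so $|\xi_2|^2\ge1-|\zeta_0|^2$. The Wronskian of two solutions is proportional to $e^{iwt}$. Hence, for every $W$,

$$
|\zeta(t;w,\zeta_0)-\zeta(t;w,\zeta_1)|\le
\frac{2e^{-t\,\mathrm{Im}\,w}}{\sqrt{(1-|\zeta_0|^2)(1-|\zeta_1|^2)}}. \tag{5}
$$

For constant $W$ and $\mathrm{Im}\,w>0$, the fixed point of (3) in the disc is

$$
\chi(w,W)=\frac{W}{\sqrt{|W|^2-w^2}-iw}, \tag{6}
$$

with the principal square root. For real $w$ we use its boundary value.

We will need the following tracking property. Fix $\mathrm{Im}\,w>0$, $|\zeta_0|<1$, a real $\Omega$ and a bound on $|W|$. For each $\delta>0$ there are $T,\delta'>0$ such that, for $t\ge T$,

$$
\sup_{t-T\le s\le t}|W(s)-W(t)e^{i\Omega(s-t)}|\le\delta'
\;\Longrightarrow\;
|\zeta(t;w,\zeta_0)-\chi(w-\Omega,W(t))|\le\delta. \tag{7}
$$

Indeed, the rotating field $W(t)e^{i\Omega(s-t)}$ has the exact solution $\chi(w-\Omega,W(t))e^{i\Omega(s-t)}$. By (5), for large $T$, the solution driven by this field from $\zeta(t-T)$ ends within $\delta/2$ of the exact one. By Gronwall's inequality, for small $\delta'$, it also ends within $\delta/2$ of $\zeta(t)$.

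### B. Attraction to the Ott–Antonsen manifold

Introduce the Poisson kernels of the disc and the upper half plane,

$$
P_{\zeta_0}(\theta)=\frac{1-|\zeta_0|^2}{2\pi|e^{i\theta}-\zeta_0|^2},\qquad
L_w(\omega)=\frac{\mathrm{Im}\,w}{\pi|\omega-w|^2}.
$$

Engelbrecht and Mirollo [11] used averages of Poisson kernels in $\theta$ to study dynamics off the manifold. We expand in both variables.

For fixed $w_0$, a Cayley transform turns the ratios $L_w/L_{w_0}$ into the Poisson kernels of the circle $\mathbb R\cup\{\infty\}$. Riemann sums of Poisson integrals then show that linear combinations of $P_{\zeta_0}L_w/L_{w_0}$ are uniformly dense in the continuous functions on the resulting torus. In particular, the products $P_{\zeta_0}L_w$ span a dense subspace of $L^1$. Poisson's formula gives, for $k\geq1$,

$$
\iint\zeta(t;\omega,e^{i\theta})^kP_{\zeta_0}(\theta)L_w(\omega)\,d\theta\,d\omega=\zeta(t;w,\zeta_0)^k. \tag{8}
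$$

For $F\in L^1$, define the seminorm

$$
\varepsilon_F(t)=\sup_W\Big|\iint\big[\zeta(t;\omega,e^{i\theta})-\zeta(t;\omega,0)\big]F\,d\theta\,d\omega\Big|\le2\|F\|_1 .
$$

By (5) and (8), it tends to zero when $F=P_{\zeta_0}L_w$. By density, it tends to zero for every $F$. Taking $F=f_0$ gives

$$
\Big|z(t)-\int h(\omega)\zeta(t;\omega,0)\,d\omega\Big|\le\varepsilon_{f_0}(t)\longrightarrow0 . \tag{9}
$$

The integral is the order parameter of a population on the Ott–Antonsen manifold driven by the same medium.

### C. Convergence of the distribution

Suppose that $|W|$ has a positive limit and $\frac{d}{dt}\arg W\to\Omega$, or that $W\to0$, in which case we set $\Omega=0$. Consider the functional

$$
F\mapsto\iint\big[\zeta(t;\omega,e^{i\theta})^k-\chi(\omega-\Omega,W(t))^k\big]F\,d\theta\,d\omega .
$$

Its norm is at most 2. By (7) and (8) it tends to zero on products of Poisson kernels, and hence on all of $L^1$. With $F=\varphi(\omega)f_0$ and $\varphi$ bounded, this gives

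$$
\iint e^{ik\theta}\varphi f\,d\theta\,d\omega-\int\varphi\,h\,\chi(\omega-\Omega,W(t))^k\,d\omega\longrightarrow0 . \tag{10}
$$

The second term is the $k$th moment of the usual locked state, in which oscillators with $|\omega-\Omega|<|W|$ are entrained and the rest drift. If $W\to0$, it tends to zero. It therefore suffices to determine the limit of $(z,W)$.

## IV. The Lorentzian distribution

### A. Reduced equations and locked solutions

Now let $h=L_{\omega_0+i\Delta}$. The integral in (9) equals $\hat z(t)=\zeta(t;\omega_0+i\Delta,0)$. Thus $(\hat z,W)$ solves

$$
\dot z=(i\omega_0-\Delta)z+\tfrac12(W-W^*z^2),\qquad \dot W=-aW+cz, \tag{11}
$$

up to a forcing of size at most $|c|\varepsilon_{f_0}(t)$. We first study the unforced system on $|z|\le1$.

Define the constants

$$
A=a+\Delta,\qquad B=a-\Delta,\qquad \beta=B\omega_0+c_2 .
$$

For $0<|z|<1$, use the rotation-invariant variables

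$$
q=|z|^2,\qquad n=\frac q{1-q},\qquad \frac Wz=x+iy,\qquad \eta=y+\omega_0 .
$$

The ratio $U=W/z$ obeys $\dot U=c-(B+i\omega_0)U-\frac12U^2+\frac12q|U|^2$. Together with (4), this gives

$$
\begin{aligned}
\dot n&=n\,[x-2\Delta(1+n)],\\
\dot x&=c_1-Bx+\eta y-\frac{x^2+y^2}{2(1+n)},\\
\dot\eta&=\beta-(B+x)\eta .
\end{aligned} \tag{12}
$$

Locked states are the fixed points of (12) with $n>0$. They have $x>2\Delta$ and $q=1-2\Delta/x$, and $x$ is a root of

$$
H(x)=c_1-ax+\eta y-\frac{\Delta y^2}{x},\qquad
\eta=\frac{\beta}{B+x},\quad y=\eta-\omega_0 . \tag{13}
$$

Since $x(B+x)^2H(x)$ is a quartic with leading coefficient $-a$, there are at most four.

### B. Stability of the steady states

At a locked state put $\mu=x-2\Delta>0$. The Jacobian of (12) is

$$
\begin{pmatrix}
-\mu&n&0\\
\kappa/n&-A&\eta+qy\\
0&-\eta&-(A+\mu)
\end{pmatrix},\qquad
\kappa=\frac{n(x^2+y^2)}{2(1+n)^2}>0 . \tag{14}
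$$

With $\ell=A(A+\mu)+\eta(\eta+qy)-\kappa$, its characteristic polynomial is

$$
\lambda^3+p_2\lambda^2+p_1\lambda+p_0=(\lambda+\mu)\big[\lambda^2+(2A+\mu)\lambda+\ell\big]-A\kappa . \tag{15}
$$

The function $H$ is $\dot x$ evaluated where $\dot n=\dot\eta=0$. Its derivative is therefore a Schur complement of (14), and

$$
p_0=\mu\ell-A\kappa=-\mu(A+\mu)H'(x).
$$

If $H'<0$, then $p_0>0$, which forces $\ell>0$. It follows that $p_2>\mu$, $p_1>\ell$ and $p_2p_1>p_0$. The state is stable by the Routh–Hurwitz criterion. If $H'>0$, there is a positive eigenvalue.

At incoherence, the complex linearization of (11) has eigenvalues and eigenvectors

$$
\lambda_\pm=\tfrac12(i\omega_0-A\pm\sigma),\qquad W/z=-(B+i\omega_0)\pm\sigma, \tag{16}
$$

where $\sigma^2=(B+i\omega_0)^2+2c$ and $\mathrm{Re}\,\sigma\ge0$. Since $\mathrm{Im}(\sigma^2)=2\beta$, the sign of $\mathrm{Re}\,\sigma-A$ is that of

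$$
\mathrm{Re}(\sigma^2)-A^2+\beta^2/A^2=2H(2\Delta).
$$

Incoherence is thus stable if $H(2\Delta)<0$ and unstable if $H(2\Delta)>0$.

### C. Equations in terms of a damped oscillator

Let $\mathcal A$ be the union of the orbits of (11) that remain bounded, with $|z|\le1$, for all $t\in\mathbb R$. This set is compact and invariant. By (4) it lies in $|z|<1$. We now construct a continuous, rotation-invariant function on $\mathcal A$ that strictly decreases along every orbit except the steady states.

The quantity

$$
M=\frac{\mathrm{Im}(Wz^*)+\omega_0q}{1-q}
$$

is smooth, vanishes at $z=0$, and equals $n\eta$ elsewhere. From (12), and by continuity at $z=0$,

$$
\dot M=\beta n-(A+2\Delta n)M . \tag{17}
$$

Assume $\beta\ne0$; the case $\beta=0$ is treated at the end of Sec. IV D. On $\mathcal A$, the variable $m=M/\beta$ satisfies

$$
m(t)=\int_{-\infty}^t n(s)\exp\Big[-\int_s^t(A+2\Delta n)\,ds'\Big]ds . \tag{18}
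$$

Replacing the prefactor $n(s)$ by $A+2\Delta n(s)$ makes the integral equal to 1, so $2\Delta m<1$. On any orbit other than the origin, $z$ cannot vanish on an interval, so $m>0$. Such an orbit therefore has $z\ne0$ at all times, and we may define

$$
b=\frac nm=\frac\beta\eta>0,\qquad u=x+B-b .
$$

Substitution in (12) and (17) gives

$$
\begin{aligned}
\dot b&=bu,\\
\dot u&=-\gamma u+\Psi(b,\tfrac12u^2,m),\\
\dot m&=m(1-2\Delta m)\,[b-b_*(m)],\qquad b_*(m)=\frac{A}{1-2\Delta m},
\end{aligned} \tag{19}
$$

where

$$
\gamma=b+\frac{b(1+Bm)}{1+mb},\qquad
\Psi(b,E,m)=c_1-B(b-B)+\eta y-\frac{(b-B)^2+y^2+2E_+}{2(1+mb)} . \tag{20}
$$

Here $\eta=\beta/b$ and $y=\eta-\omega_0$ depend only on $b$. Using $E_+=\max(E,0)$ extends $\Psi$ to negative $E$.

These equations describe a particle with position $\ln b$ and velocity $u$, coupled to a memory variable $m$. Three facts will be used:

- The friction $\gamma$ is positive, because $Bm>-\Delta m>-\frac12$.
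- The force $\Psi$ is nondecreasing in $m$ for every real $E$.
- The sign of $\dot m$ is that of $b-b_*(m)$, and $b_*$ is increasing.

### D. The Lyapunov function

Zelenyak [12] built Lyapunov functions for parabolic equations by integrating along characteristics, and Fiedler and Gedeon [13] found one for cooperative tridiagonal systems. Their results do not apply here, since the product of the $(2,3)$ and $(3,2)$ entries of (14) can be negative. We borrow the use of characteristics.

The kinetic energy $E=u^2/2$ obeys $\dot E=-\gamma u^2+\Psi\,\dot b/b$. Dropping the friction leaves

$$
b\,\frac{dE}{db}=\Psi(b,E,m). \tag{21}
$$

We use (21) to transport values of $E$ along paths in the strip $b>0$, $0\le m<1/(2\Delta)$. On compact parts of the strip, $\Psi$ is globally Lipschitz in $E$. Transport is therefore always defined and reversible, and it is an increasing bi-Lipschitz map of $E$.

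Given $(b,E,m)$, first transport $E$ at fixed $m$ from $b$ to $b_*(m)$. Then transport it along the curve $b=b_*(m)$ to the point $(b,m)=(A,0)$. Call the result $V(b,E,m)$. This function is locally Lipschitz and has the following properties.

**(a)** At fixed $m$, $V$ is constant along solutions of (21).

**(b)** On each compact set there is $\nu>0$ such that $V(b,E_2,m)-V(b,E_1,m)\ge\nu(E_2-E_1)$ for $E_2\ge E_1$.

**(c)** Let $m_1<m_2$. If $b\ge b_*(m_2)$, then $V(b,E,m_2)\le V(b,E,m_1)$. If $b\le b_*(m_1)$, the inequality is reversed.

Properties (a) and (b) follow from the definition. To prove (c), let $m_*$ be the inverse of $b_*$.

If $b\ge b_*(m_2)$, path $i$ runs from $b$ down to $A$, with $m=\min(m_i,m_*(b'))$ at position $b'$. The right side of (21) is at least as large on path 2 as on path 1. We integrate toward smaller $b'$ from the same initial value, so the scalar comparison theorem gives a final value on path 2 no larger than on path 1.

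If $b\le b_*(m_1)$, extend path 1 along the curve up to $b_*(m_2)$ and back. This leaves $V$ unchanged. Both paths now run from $b$ up to $b_*(m_2)$, with $m\le m_2$ on path 1 and $m=m_2$ on path 2. Path 2 therefore arrives with at least as large a value of $E$. The common return to $(A,0)$ preserves this order, which proves (c).

Now follow an orbit of (19) from $(b,E,m)$ at time $t$ to time $t+\tau$. By (a), we may transport back to $b$ at the fixed value $m(t+\tau)$. This cancels the term $\Psi\dot b/b$ to first order, so

$$
V(t+\tau)=V\big(b,\;E-\gamma u^2\tau+o(\tau),\;m(t+\tau)\big).
$$

If $b\ne b_*(m)$, property (c) and the sign of $\dot m$ show that the change in $m$ does not increase $V$ for small $\tau>0$. If $b=b_*(m)$, that change is $o(\tau)$. Property (b) then gives, for the upper right derivative,

$$
\frac{d^+V}{dt}\le-\nu\gamma u^2 . \tag{22}
$$

Suppose $V$ is constant on a time interval. Then $u=0$ there, so $b$, $\eta$ and $x$ are constant. Moreover $x^2+y^2\ne0$, since $W$ cannot vanish on an interval where $cz\ne0$. The second equation of (12) then shows that $n$ is constant. Hence the orbit is a locked state.

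It remains to extend $V$ continuously to the origin. Take points of $\mathcal A$ with norms $\epsilon_j\to0$, and divide their orbits by $\epsilon_j$. Along a subsequence, these converge locally uniformly to a nonzero solution $(\tilde z,\tilde W)$ of the linearized system. The ratios $m/\epsilon_j^2$ at time zero are bounded, so (18) and Fatou's lemma give

$$
\int_{-\infty}^0|\tilde z(s)|^2e^{As}\,ds<\infty .
$$

Since $\beta\ne0$, we have $\mathrm{Re}\,\sigma>0$ and $2\,\mathrm{Re}\,\lambda_-<-A$. The integral would diverge if the mode $\lambda_-$ were present. Thus $W/z\to\sigma-B-i\omega_0$ as the origin is approached within $\mathcal A$. Equivalently, $(b,u,m)\to(\mathrm{Re}\,\sigma,0,0)$, where $V$ is continuous. This completes the construction for $\beta\neq0$.

If $\beta=0$, Eq. (17) gives $M=0$ on $\mathcal A$, so $y=-\omega_0$ wherever $z\ne0$. In this case take the smooth function

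$$
V=\tfrac12|W-2\Delta(1+n)z|^2-c_1\ln(1+n)+2a\Delta n . \tag{23}
$$

With $v=x-2\Delta(1+n)$, its first term is $\frac12q(v^2+\omega_0^2)$. Equations (12) give $\dot n=nv$, $\dot q=qv/(1+n)$ and

$$
\dot v=c_1-2a\Delta(1+n)-(A+2\Delta n)v-\frac{v^2+\omega_0^2}{2(1+n)} .
$$

Hence $\dot V=-(A+2\Delta n)qv^2$. On an orbit other than the origin, the zeros of $z$ are isolated. If $v=0$ on an interval, then $n$ and $x$ are constant there. So $V$ again decreases strictly except at steady states.

### E. Convergence of all solutions

We use two standard results [14,15].

1. Consider a bounded solution of a smooth autonomous ODE with an added forcing that tends to zero. Its limit set is compact, connected, invariant and internally chain transitive for the unforced flow.
2. Suppose a continuous function is constant along orbits in a compact invariant set $\Lambda$, strictly decreases along all other orbits, and takes finitely many values on $\Lambda$. Then every internally chain transitive set lies in $\Lambda$ ([15], Proposition 6.4).

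By (9) and the first result, the limit set of $(\hat z,W)$ is a connected, internally chain transitive subset of $\mathcal A$. Apply the second result to the flow on $\mathcal A$, with $\Lambda$ consisting of the origin and the finitely many circles of locked states. The limit set is then the origin or lies in one circle.

The same holds for $(z,W)$, by (9). In the locked case, both $|W|$ and $\frac{d}{dt}\arg W=\mathrm{Im}(cz/W)$ converge. Thus (10) applies in either case, and every solution of (2) converges to a steady state.

### F. Basins of attraction

Assume that $H(2\Delta)\ne0$ and that the roots $x>2\Delta$ of $H$ are simple.

*The stable basins are nonempty and open.* By (8), data of the form $f_0=hP_{z(0)}$ obey (11) exactly, so each basin is nonempty. A stable state is exponentially stable for (11), up to rotation. It therefore has open neighborhoods $\mathcal U'\subset\mathcal U$, with no other steady state in the closure of $\mathcal U$, such that solutions starting in $\mathcal U'$ stay in $\mathcal U$ under any forcing smaller than some $\delta>0$.

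For a datum in the basin, choose $T$ so that $(\hat z,W)(T)\in\mathcal U'$ and $|c|\varepsilon_{f_0}(t)<\delta/2$ for $t\ge T$. Nearby data, with density $\tilde f_0$, also reach $\mathcal U'$ at time $T$. Their forcing then stays below $\delta$, because

$$
\varepsilon_{\tilde f_0}(t)\le\varepsilon_{f_0}(t)+2\|\tilde f_0-f_0\|_1 .
$$

They remain in $\mathcal U$, and by Sec. IV E they converge to the same state.

*Their union is dense.* Consider finite sums

$$
f_0=hP_{\zeta_0}+\sum_jd_jL_{w_j}\big(P_{\zeta_j}-P_{\zeta_j'}\big),\qquad d_j\in\mathbb R,\quad \inf f_0/h>0 . \tag{24}
$$

These densities are dense. To see this, smooth an arbitrary $f_0/h$ with the Poisson kernel of the torus. The result is continuous and strictly positive, with unit integral over $\theta$. Approximate it uniformly as in Sec. III B, then subtract the $\theta$-average and add $1/2\pi$. This gives (24) with $\zeta_0=\zeta_j'=0$.

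For such data, (8) gives

$$
z=\zeta_0(t)+\sum_jd_j[\zeta_j(t)-\zeta_j'(t)],
$$

where each variable obeys (3) with its own complex frequency. Together with $W$, these variables form a smooth finite-dimensional system. If the solution of (2) converges to a steady state, then by (7) this system converges, up to rotation, to the corresponding equilibrium.

On the invariant subspace $\zeta_j=\zeta_j'$, the pair $(\zeta_0,W)$ obeys (11). An unstable state of (11) is therefore linearly unstable in the larger system. By the center-stable manifold theorem, the initial values that converge to it have Lebesgue measure zero.

An arbitrarily small change of $(\zeta_0,\zeta_j,\zeta_j',W(0))$ thus avoids all the unstable states. The change preserves the marginal. It also preserves positivity, because each $L_{w_j}/h$ is bounded. By Sec. IV E, the new solution converges to a stable state.

## V. Phase diagram and bistability

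We now set $\alpha=0$, as in [4]. Then $y=-\omega_0x/(B+x)$ at a locked state, and $H(x)=c-C(x)$ with

$$
C(x)=ax\Big[1+\frac{\omega_0^2}{(B+x)^2}\Big],\qquad c=\rho D^2 . \tag{25}
$$

The equation $C(x)=c$ is a cubic, so there are at most three locked states. This completes the proof of the main result.

Each locked state has $|z|^2=1-2\Delta/x$ and frequency $\Omega=a\omega_0/(B+x)$. It is stable if $C'>0$ and unstable if $C'<0$. Incoherence is stable below

$$
c_0=C(2\Delta)=2a\Delta(1+\omega_0^2/A^2),
$$

in agreement with [4,7].

With $b=B+x>A$, we have

$$
C'(x)=\frac a{b^3}\big[b^3-\omega_0^2(b-2B)\big]. \tag{26}
$$

The bracket is convex in $b$, so $C$ decreases on at most one interval. Such an interval exists exactly when $\omega_0^2$ exceeds the infimum of $b^3/(b-2B)$ over $b>\max(A,2B)$. This infimum occurs at $b=\max(A,3B)$ and equals

$$
\omega_c^2=
\begin{cases}
(a+\Delta)^3/(3\Delta-a),&a\le2\Delta,\\[2pt]
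27(a-\Delta)^2,&a\ge2\Delta.
\end{cases} \tag{27}
$$

Apart from boundary cases, there are three possibilities as $c$ varies at fixed $a$. We write $c_-$ and $c_+$ for the interior local minimum and maximum values of $C$.

| Parameters | Shape of $C$ | Stable locked states | Bistable range |
|---|---|---|---|
| $\omega_0^2<\omega_c^2$ | rises | one for $c>c_0$ | none |
| $(3\Delta-a)\omega_0^2>A^3$ | falls, then rises | one for $c>c_-$ | $c_-<c<c_0$ |
| $\omega_0^2>\omega_c^2$ and $(3\Delta-a)\omega_0^2<A^3$ | rises, falls, rises | a lower branch for $c_0<c<c_+$, an upper branch for $c>c_-$ | $c_-<c<c_+$ |

The last row contains the coexistence of low- and high-amplitude locking reported in [4]. By Sec. IV, the table is exhaustive for the full equation (2), and there are never three stable states. In particular, every solution becomes incoherent when $c<\inf_{x>2\Delta}C(x)$.

## VI. Relation to other systems

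### A. Distributed delays

Consider Kuramoto oscillators with coupling $K$ and exponentially distributed delays of mean $\tau$. Their reduced equations [6,7] are (11) with $a=1/\tau$ and $c=K/\tau$. Our result shows that all solutions of these equations converge to steady states.

Skardal [7] derived the point $(3\Delta-a)\omega_0^2=A^3$ at which the onset becomes subcritical, as well as the fold condition $\omega_0^2\ge27B^2$. From the first, he concluded that bistability cannot occur for $\Delta\tau<1/3$. The onset is indeed supercritical there, but the branch folds at finite amplitude when $|\omega_0|>\omega_c$.

For example, take $\Delta=1$, $\tau=1/4$ and $\omega_0=100$. Equation (25) gives $C(2)=3208$ and $C(97)=776$. Incoherence and a locked state are therefore both stable for $194<K<802$. By (27), bistability is possible at every positive mean delay.

### B. Bimodal distributions and low density

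Reference [4] observed that, as $\rho\to0$, the Lorentzian steady states match those of the directly coupled model with bimodal frequencies. That model has limit cycles in its reduced equations [16]. Section IV shows that these have no counterpart here at any $\rho>0$.

The correspondence between steady states has a general explanation. Let $h$ be any probability density, set $\alpha=J=0$, fix $D$, and take $|W(0)|\le D$. Then $|W|\le D$ and $|\dot W|\le2\rho D^2$.

Approximate $h$ in $L^1$ by a finite combination of kernels $L_w$, and apply (7), with $\Omega=0$, to each of them. Combining this with (9), for each $\delta>0$ we obtain $\rho_0>0$ and a time $T$, depending on $f_0$ but not on $\rho$, such that

$$
\Big|z(t)-\int h(\omega)\chi(\omega,W(t))\,d\omega\Big|\le\frac\delta D
\qquad(t\ge T,\ \rho<\rho_0).
$$

Let $R=|W|>0$. By (6), the component of $\chi$ along $W$ is $\sqrt{1-\omega^2/R^2}$ for $|\omega|<R$, and zero otherwise. Hence

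$$
\Big|\frac{\dot R}{\rho D}-G(R)\Big|\le\delta,\qquad
G(R)=D\int_{-R}^Rh(\omega)\sqrt{1-\omega^2/R^2}\,d\omega-R . \tag{28}
$$

Only the symmetrized density $\frac12[h(\omega)+h(-\omega)]$ enters $G$. The equation $G=0$ is Kuramoto's self-consistency condition for that density, which accounts for the bimodal correspondence.

Equation (28) also shows that the Lorentzian phase diagram does not extend to all symmetric unimodal distributions. Take $\omega_0>0$ and $h_0=1/(8\omega_0)$. On $[-\omega_0,\omega_0]$, set

$$
h(\omega)=h_0\Big[1+\frac{\omega}{2\omega_0}+\epsilon\cos k\omega\Big],\qquad
0<\epsilon<\min\Big(\frac12,\frac1{2k\omega_0}\Big).
$$

This function is positive and increasing, with mass below $1/2$. It therefore extends to a unimodal probability density symmetric about $\omega_0$. For $D=2/(\pi h_0)$ and $R\le\omega_0$,

$$
G(R)=\frac{2\epsilon}{k}J_1(kR),
$$

where $J_1$ is the Bessel function.

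By taking $k$ large, we can choose any finite number of disjoint intervals with $G>0$ at the left end and $G<0$ at the right end. Start with uniform phases and with $R(0)$ at the center of one interval. Before time $T$, the amplitude moves by at most $2\rho D^2T$. Afterwards, for small $\delta$, Eq. (28) prevents it from leaving. At sufficiently low density, the same system thus sustains arbitrarily many separated levels of synchronization.

## VII. Discussion

For Lorentzian frequencies, an external medium can produce hysteresis between steady states, but it cannot sustain amplitude oscillations or chaos. The reason appears in Eq. (19). The collective motion is that of a damped particle whose memory provides only positive feedback. A phase lag changes the force on this particle but preserves both the damping and the sign of the feedback.

The result concerns the continuum limit with absolutely continuous initial data. It gives convergence up to rotation, with no rate. For other frequency distributions, we have proved attraction to the Ott–Antonsen manifold and the low-density law (28), but not convergence to a steady state. Whether convergence holds at all densities for a Gaussian distribution is not settled here.
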